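# Noncommutative tori and their flips: classification for arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all noncommutative tori, simple or not, up to isomorphism, and show that isomorphic tori have conjugate flips. We then classify all flip crossed products up to isomorphism and up to Morita equivalence. Chakraborty's isomorphism theorem assumed nondegeneracy and, for its converse, total irrationality. We remove the first hypothesis and reduce the second to one exceptional case, in which the converse can fail.

## 1. Introduction

Let $\theta$ be a real skew-symmetric $n\times n$ matrix with $n\ge2$. The group $G=\mathbb Z_2$ acts on the noncommutative torus $A_\theta$ by the flip $\beta(U_j)=U_j^*$. Put
$$D_\theta=A_\theta\rtimes G,\qquad Z=\{l\in\mathbb Z^n:\theta l\in\mathbb Z^n\},\qquad k=\operatorname{rank}Z,\qquad m=n-k .$$
The centre of $A_\theta$ is $C(X)$ with $X\cong\mathbb T^k$. The matrix $\theta$ is *nondegenerate* if $k=0$, equivalently if $A_\theta$ is simple.

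All tracial states induce the same map $\tau$ on $K_0(A_\theta)$. Its range $R_\theta$ is generated by $1$ and the pfaffian minors of $\theta$ [E]. The matrix is *totally irrational* if $R_\theta$ has rank $2^{n-1}$. Primes will denote the objects attached to a second matrix $\theta'$.

### Previous results

* Phillips classified the simple tori up to isomorphism [P]. Rational tori were treated in [DEKR, Br]. Elliott and Li classified all tori up to Morita equivalence [EL].
* For nondegenerate $\theta,\theta'$, Chakraborty proved that $A_\theta\cong A_{\theta'}$ implies $D_\theta\cong D_{\theta'}$. He proved the converse when one matrix is totally irrational [C1].
* Chakraborty and Kundu proved that Morita equivalence of the crossed products implies that of the tori. They proved the converse when $k\le1$ or $m\in\{0,2\}$, in particular for $n\le4$ [CK]. The simple case is in [C2].
* Gardella recently classified strongly outer actions on *simple* stably finite classifiable algebras up to cocycle conjugacy [Gar].

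### New results

The group $K_*(A_\theta)$ is a $\mathbb Z/2$-graded module over $K^*(X)=\Lambda H^1(X;\mathbb Z)$. Put
$$\operatorname{Inv}(A_\theta)=\big(H^1(X;\mathbb Z),\,K_*(A_\theta),\,\tau,\,[1]\big).$$
An isomorphism of invariants consists of an isomorphism of the groups $H^1$ and a compatible graded module isomorphism preserving $\tau$ and $[1]$. Section 4 computes the invariant explicitly.

In the following theorems $\theta$ and $\theta'$ are arbitrary.

**Theorem A.** The following are equivalent.

1. $A_\theta\cong A_{\theta'}$.
2. $\operatorname{Inv}(A_\theta)\cong\operatorname{Inv}(A_{\theta'})$.
3. Some isomorphism $A_\theta\to A_{\theta'}$ intertwines the flips.

In particular, $A_\theta\cong A_{\theta'}$ always implies $D_\theta\cong D_{\theta'}$.

**Theorem B.**

1. If $\theta$ is degenerate, then $D_\theta\cong D_{\theta'}$ if and only if $A_\theta\cong A_{\theta'}$.
2. If $\theta$ is nondegenerate, then $D_\theta\cong D_{\theta'}$ if and only if $\theta'$ is nondegenerate, $n=n'$ and $R_\theta=R_{\theta'}$.
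3. $D_\theta\cong D_{\theta'}$ implies $A_\theta\cong A_{\theta'}$, except possibly when $\theta$ is nondegenerate, $\operatorname{rank}R_\theta=2^{n-1}-1$, and $R_\theta\cap\mathbb Q=q^{-1}\mathbb Z$ with $q\notin\{1,2,3,4,6\}$. For every such $q$ there is a counterexample with $n=3$.

**Theorem C.** The following are equivalent.

1. $D_\theta$ and $D_{\theta'}$ are Morita equivalent.
2. $A_\theta$ and $A_{\theta'}$ are Morita equivalent.
3. $A_\theta$ and $A_{\theta'}$ are equivariantly Morita equivalent.
4. $n=n'$, $k=k'$, and $R_{\theta'}=cR_\theta$ for some $c>0$.

To my knowledge, even (1)⇔(2) of Theorem A is new for general tori that are neither simple nor rational. In Theorem C, the new part is that (2) implies (3) and (1) without restrictions.

Proposition 3.1 is essentially a special case of Gardella's classification, and I do not claim it as new. We need control of the induced map on K-theory, so I give a direct proof. Nothing below depends on [Gar].

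## 2. Equivariant K-theory

Write $\mathbf e(t)=e^{2\pi it}$. For a real alternating form $\vartheta$ on an abelian group $Y$, let $A(Y,\vartheta)$ be the twisted group C\*-algebra with
$$U_vU_w=\mathbf e(\vartheta(v,w)/2)\,U_{v+w},\qquad \beta(U_v)=U_{-v}.$$
For a lattice $Y$, this $G$-algebra depends only on $\vartheta$ modulo $\mathbb Z$, as one sees from the generators attached to a basis.

Let $\chi$ be the sign character of $G$, and let $S=C_0(\mathbb R)$ with the reflection. For a $G$-algebra $A$ put
$$\mathcal K_0(A)=K_0^G(A)=K_0(A\rtimes G),\qquad \mathcal K_1(A)=K_0^G(S\otimes A).$$
By equivariant Bott periodicity, $S\otimes S$ is $KK^G$-equivalent to $\mathbb C$. Hence $\mathcal K_1(A)=KK^G(S,A)$ for separable $A$, and $\mathcal K=\mathcal K_0\oplus\mathcal K_1$ has $\mathbb Z/2$-graded products. They are associative because the cyclic permutation of $S^{\otimes3}$ is equivariantly homotopic to the identity. Let $\mathrm{res}:\mathcal K\to K_*$ forget the action, and let $\mathrm{ind}:K_*\to\mathcal K$ be induced by the inclusion into the crossed product.

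The exact sequence for evaluation at $0$ shows that $\mathcal K_1(\mathbb C)\cong R(G)/(1+\chi)$, generated by $a=[\mathrm{ev}_0]$. The Bott class restricts at the origin to $1-\chi$, so $a^2=1-\chi$. Thus
$$\mathcal R:=\mathcal K(\mathbb C)=\mathbb Z[a]/(a^3-2a).$$
An element of a free $\mathcal R$-module is determined by its reductions modulo $a$ and modulo $a^2-2$.

For a lattice $Y$ put $\tilde\Lambda_Y=\mathcal K(C(\hat Y))$. The inclusion $S=C_0(\mathbb T\setminus\{1\})\subset C(\mathbb T)$ defines an odd class. Let $\tilde v$ be its pullback along $v\in Y$. Since $C(\mathbb T)$ is $KK^G$-equivalent to $\mathbb C\oplus S$, the ring $\tilde\Lambda_Y$ is free over $\mathcal R$ on the ordered square-free monomials in $\tilde v_1,\dots,\tilde v_n$, for any basis $(v_i)$ of $Y$. Its two reductions are as follows.

* Modulo $a$ it is $K^*(\hat Y)=\Lambda Y$, and $\tilde v\mapsto v$.
* Modulo $a^2-2$ it is a commutative ring $\Lambda^\flat_Y$ of $\mathbb Z[\sqrt2]$-valued functions on the fixed points of $\hat Y$. Here $a=\sqrt2$, and $\tilde v(t)$ is $0$ or $\sqrt2$ according as $v(t)$ is $1$ or $-1$. The monomials are linearly independent as functions. An equivariant bundle reduces to the trace of its involution.

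Checking in these two quotients shows that even elements are central and that, with $s_v=1-a\tilde v$,
$$\tilde v^2=a\tilde v,\quad \tilde v\tilde w=-\chi\tilde w\tilde v,\quad s_v^2=1,\quad s_v\tilde v=\chi\tilde v,\quad \widetilde{v+w}=\tilde v+s_v\tilde w. \tag{2.1}$$

We use the deformation method of [E, ELPW].

**Lemma 2.1.** For a lattice $Y$, the evaluation maps of the field $\mathcal A=(A(Y,t\vartheta))_{t\in[0,1]}$ are $KK^G$-equivalences.

*Proof.* Let $Y\rtimes G$ act on $C([0,1],\mathbb K(\ell^2Y))$ by conjugation with the regular projective representations for $-t\vartheta$ and the parity operator. The crossed product by $Y$ is $G$-equivariantly Morita equivalent to $\mathcal A$.

A finite subgroup $H$ has order at most two and acts through a strongly continuous family of genuine representations. So evaluation is a $KK^H$-equivalence. For an amenable discrete group, a class that is invertible over every finite subgroup is invertible [MN, Theorem 8.5]. Now take crossed products by $Y$. ∎

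We therefore identify $\mathcal K(A(Y,\vartheta))=\tilde\Lambda_Y$ and $K_*(A(Y,\vartheta))=\Lambda Y$, with $[1]=1$. If a sublattice $Z$ satisfies $\vartheta(Z,Y)=0$, these are identifications of right modules over $\tilde\Lambda_Z$ and $\Lambda Z$. For $Y$ of rank two, $\tau(v_1v_2)=\pm\vartheta(v_1,v_2)$ with a universal sign [E].

Since $A_\theta$ is $KK^G$-equivalent to $(\mathbb C\oplus S)^{2^{n-1}}$, we obtain:

**(K1)** $KK^G(A_\theta,F)=\operatorname{Hom}_{\mathcal R}(\mathcal K(A_\theta),\mathcal K(F))$ for separable $F$, where homomorphisms preserve the grading.

**(K2)** $K_0(D_\theta)\cong\mathbb Z^{3\cdot2^{n-1}}$, the map $\mathrm{res}$ is onto, and $\mathrm{ind}:K_0(A_\theta)\to K_0(D_\theta)$ is split injective. The canonical trace on $K_0(D_\theta)$ is $\frac12\tau\circ\mathrm{res}$, so its range is $\frac12R_\theta$.

## 3. Simple tori

**Proposition 3.1.** Let $A,B$ be simple noncommutative tori of dimension at least two. Let $g:\mathcal K(A)\to\mathcal K(B)$ be a graded $\mathcal R$-linear isomorphism whose reduction $\bar g$ modulo $a$ multiplies the trace on $K_0$ by a positive constant. Then $g$ is induced by an equivariant Morita equivalence.

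The proof adapts the tracial cut-down method of Lin [L] and Dadarlat [D].

By [P, ELPW], $B$ is an AT algebra of real rank zero with unique trace, $B\rtimes G$ is simple AF with unique trace, and the flip has the tracial Rokhlin property. Hence $g[1]$ is the class of an equivariant projective module $Q$. The properties just listed, and (K1), pass to $\operatorname{End}Q$. Replacing $B$ by $\operatorname{End}Q$, we assume $g[1]=[1]$ and construct an equivariant isomorphism inducing $g$.

Let $\iota:B\to B_\infty=\ell^\infty(B)/c_0(B)$ be the diagonal map. We regard a homomorphism $\gamma:A\to M_r(B_\infty)$ as a representation on the module $\gamma(1)B_\infty^r$. It has *size* $c$ if every tracial state of $B_\infty$ takes the value $c$ on $[\gamma(1)]$.

Put $\operatorname{Ind}\gamma=\gamma\oplus\beta\gamma\beta$, with $G$ interchanging the summands. Then $(\operatorname{Ind}\gamma)_*=\mathrm{ind}\circ\gamma_*\circ\mathrm{res}$. Induction makes sense on any Hilbert module and turns unitary equivalences into equivariant ones. If $\phi$ is equivariant, then $\operatorname{Ind}\phi\cong\phi\oplus\chi\phi$.

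We use four known facts.

**(F1) Tracial Rokhlin property.** There is a projection $f\in B_\infty$, commuting with any prescribed separable set, such that $f\beta(f)=0$. The projection $q=1-f-\beta(f)$ is represented by invariant projections $q_j$, and we can make $\tau(q_j)\to0$ at any prescribed rate.

**(F2) Nonequivariant classification.** Representations of size $\frac12$ are determined up to unitary equivalence by their maps on $K_*$. Every graded map $K_*(A)\to K_*(B_\infty)$ that pulls each tracial state back to $\frac12\tau$ on $K_0$ occurs.

This is [CGSTW, Theorem 1.1], applied to full unital maps $A\oplus\mathbb C\to B_\infty$. The other components of the invariant there are redundant, since $K_*(A)$ is free and $K_0(B_\infty)$ has dense image in $\operatorname{Aff}T(B_\infty)$.

**(F3) Stable uniqueness [GS].** Let $F$ be separable, and let $\phi,\psi:A\to F$ be equivariant homomorphisms with the same $KK^G$-class. There is an equivariant representation $\sigma$ on a countably generated Hilbert $F$-module such that $\phi\oplus\sigma$ and $\psi\oplus\sigma$ are approximately equivalent through invariant unitaries in $1+\mathbb K$. Exact invariance is obtained by averaging over $G$.

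**(F4) Absorption [DE, K].** Since $A$ is simple and nuclear, a unital $\phi:A\to F$ has the property that $\phi^\infty$ is approximately unitarily equivalent to $\sigma\oplus\phi^\infty$, for every unital $\sigma$ on a countably generated Hilbert $F$-module.

Also, let $\pi$ be the infinite repeat of the sum of a faithful and a zero representation of $A$ on $\ell^2$, acting on $\ell^2\otimes B$. Then $\sigma\oplus\pi$ is unitarily equivalent to $\pi$ modulo compacts, for every $\sigma$ on a countably generated Hilbert $B$-module.

*Proof of Proposition 3.1.*

**Uniqueness.** Let $\phi,\psi:A\to B_\infty$ be unital equivariant homomorphisms that agree on $\mathcal K$. We show that they are approximately equivalent through invariant unitaries.

By (K1) and continuity of $\mathcal K$, they have the same class in $KK^G(A,F)$ for some separable invariant unital $F\subset B_\infty$. Take $\sigma$ from (F3). Compressing by $1\oplus\sigma(1)$, we may assume that $\sigma$ is unital. By (F4), $(\operatorname{Ind}\phi)^\infty$ is equivariantly approximately equivalent to $\sigma\oplus\chi\sigma\oplus(\operatorname{Ind}\phi)^\infty$. So we may replace $\sigma$ by $(\operatorname{Ind}\phi)^\infty$.

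Fix a finite subset of $A$ and a tolerance. Truncating a unitary in $1+\mathbb K$ gives an integer $r$ and an equivariant equivalence within this tolerance,
$$\phi\oplus(\operatorname{Ind}\phi)^r\approx\psi\oplus(\operatorname{Ind}\phi)^r .$$
Choose $f,q$ commuting with $F$. By (F2) there is a $\gamma$ with $\gamma_*=(f\phi)_*-r(q\phi)_*$, and then $f\phi\cong f\psi\cong(q\phi)^r\oplus\gamma$. Multiplying the preceding equivalence by $q$ gives
$$\phi\cong q\phi\oplus(\operatorname{Ind}q\phi)^r\oplus\operatorname{Ind}\gamma\approx q\psi\oplus(\operatorname{Ind}q\phi)^r\oplus\operatorname{Ind}\gamma\cong\psi .$$

**Existence.** Represent $g\in KK^G(A,B)$ by a pair $(\sigma_0,\sigma_1)$ of equivariant representations with compact difference. Add $\chi\sigma_1\oplus\operatorname{Ind}\pi$ to both and apply (F4). The pair becomes $(\sigma,\operatorname{Ind}\rho)$ on $\mathcal H=\ell^2\otimes\mathbb CG\otimes B$, where $\rho-\pi$ and $\sigma-\operatorname{Ind}\pi$ take compact values.

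As $A$ is quasidiagonal, there are finite-rank projections $p_j\uparrow1$ on $\ell^2$ that asymptotically commute with $\pi(A)$. The projection $p=(p_j\otimes1\otimes1)\in\mathbb K(\mathcal H)_\infty$ commutes with both representations, and they agree under $1-p$. Viewing $B$ as a corner of $\mathbb K(\mathcal H)$, we get
$$\iota_*g=(p\sigma)_*-(\operatorname{Ind}p\rho)_*$$
as maps into $\mathcal K(\mathbb K(\mathcal H)_\infty)$.

This identity already holds in a separable invariant subalgebra $F$. The elements of $F$ can be represented by sequences in $\operatorname{End}(H_j)\otimes B$, for suitable finite-dimensional invariant subspaces $H_j\subset\ell^2\otimes\mathbb CG$. Choose $f,q$ commuting with $F$ and satisfying $\dim H_j\cdot\tau(q_j)\to0$. By comparison in $B\rtimes G$, the module $H_j\otimes q_jB$ is an equivariant summand of $B$ for large $j$. So multiplication by $q$ is an equivariant representation of $F$ on a projective $B_\infty$-module of size zero.

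Apply this representation to the identity above, and use $\iota=q\iota\oplus\operatorname{Ind}(f\iota)$. In $\mathcal K(B_\infty)$ we obtain
$$\iota_*g=(qp\sigma)_*+\mathrm{ind}\circ y\circ\mathrm{res},\qquad y=(f\iota)_*\bar g-(qp\rho)_* .$$
By (F2), $y=\gamma_*$ for some $\gamma$. Then $\phi=qp\sigma\oplus\operatorname{Ind}\gamma$ induces $\iota_*g$. Its module has class $[1]$. By cancellation in $B\rtimes G$, we may regard $\phi$ as a unital equivariant map $A\to B_\infty$.

**Intertwining.** We reindex as in [Ga]. Lift $\phi$ to unital completely positive maps $\phi_j:A\to B$. Every subsequence again induces $\iota_*g$. By uniqueness, $(\phi_j)$ is point-norm Cauchy modulo conjugation by invariant unitaries. A subsequence can therefore be conjugated to converge to an equivariant homomorphism $A\to B$. This homomorphism induces $g$, since $\iota_*$ is injective.

Do the same for $g^{-1}$. Uniqueness and Elliott's intertwining argument, with invariant unitaries, give an equivariant isomorphism inducing $g$. ∎

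## 4. A normal form

Every $A_\theta$ is Morita equivalent to $B\otimes C(X)$ with $B$ simple [EL, Proposition 3.3], and the equivalence can be made equivariant [CK]. We need the class of the bimodule, so we construct one explicitly.

A *datum* consists of:

* a lattice $Y=Z\oplus M$;
* an element $\Omega\in\Lambda^2Y_{\mathbb Q}$ with zero component in $\Lambda^2M_{\mathbb Q}$;
* a real alternating form $\vartheta$ on $Y$ with $\vartheta(Z,Y)=0$, such that $B=A(M,\vartheta)$ is simple.

Thus $B=\mathbb C$ if $M=0$, and $M$ cannot have rank one. View $\Omega$ as a form on $Y^*_{\mathbb R}$, and write $\Omega\xi=\Omega(\xi,\cdot)\in Y_{\mathbb R}$. The datum determines a lattice $L=Y+\Omega Y^*$ and an alternating form on it modulo $\mathbb Z$:
$$\theta(l,l')\equiv\vartheta(l,l')-\Omega(\eta,\eta')\qquad(l\in Y+\Omega\eta,\ \ l'\in Y+\Omega\eta'). \tag{4.1}$$

**Lemma 4.1.** Every pair $(L,\theta)$ arises from a datum with $Z=\{l:\theta(l,L)\subset\mathbb Z\}$. By changing the datum, one can add any integral alternating matrix to the matrix of $\vartheta|_M$.

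*Proof.* As in [RS], give $\mathbb L=L\oplus L^*$ its even unimodular hyperbolic form. The graph $\Gamma\subset\mathbb L_{\mathbb R}$ of $\theta$ meets $\mathbb L$ in a primitive copy of $Z$. The saturation $\mathcal N$ of $Z+(L^*\cap Z^\perp)$ is isotropic of rank $n$.

Extend a basis $(x_i)$ of $Z$ to a basis $(x_i,y_j^*)$ of $\mathcal N$. Complete it to a hyperbolic basis of $\mathbb L$ by dual vectors $(x_i^*,y_j)$. Put $M=\langle y_j\rangle$, $Y=Z\oplus M$ and $Y^*=\langle x_i^*,y_j^*\rangle$.

We have $Y\cap L^*\subset Y\cap\mathcal N=Z$ and $Z\cap L^*=0$. Hence $L^*_{\mathbb Q}=\{\xi+\Omega\xi:\xi\in Y^*_{\mathbb Q}\}$ for an alternating $\Omega$. Since $y_j^*\in Z_{\mathbb Q}+L^*_{\mathbb Q}$, we have $\Omega y_j^*\in Z_{\mathbb Q}$. Projection along $L^*$ identifies $L$ with $Y+\Omega Y^*$.

The space $Y_{\mathbb Q}$ is the graph of a rational form $\theta_0$ on $L_{\mathbb Q}$, and $\vartheta=\theta-\theta_0$ vanishes on $Z\times L$. If $l'=y'+\Omega\eta'$, then $y'-\eta'\in\mathbb L$ projects to $l'$. Pairing it with $l\in Y_{\mathbb Q}$ in the two decompositions of $\mathbb L_{\mathbb Q}$ gives $\theta_0(l,l')\equiv-\Omega(\eta,\eta')$. This proves (4.1).

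If $v\in M$ and $\vartheta(v,M)\subset\mathbb Z$, then a nonzero multiple of $v$ lies in $Z$, so $v=0$. Thus $B$ is simple.

Finally, $\Gamma$ is spanned by the $x_i$ and the vectors $y_j+\sum_h\vartheta(y_j,y_h)y_h^*$. Replacing $y_j$ by $y_j+\sum_hc_{jh}y_h^*$, with $c$ integral and alternating, subtracts $c$ from the matrix of $\vartheta$. ∎

Put $X=\hat Z$ and $C=A(Y,\vartheta)=B\otimes C(X)$. For a subspace $K\subset Z/2Z$, choose $x_1,\dots,x_c\in Z$ reducing to a basis of $K$, and put
$$\lambda_K=\prod_{i\le c}(a-\tilde x_i)\in\Lambda^\flat_Z .$$
This is $\sqrt2^{\,c}$ times the indicator function of $K^\perp$, so it depends only on $K$. A vector in a free module is *unimodular* if its coordinates generate the unit ideal.

**Proposition 4.2.** There is a full equivariant finitely generated projective $C$-module $P$ with $\operatorname{End}P\cong A(L,\theta)$ equivariantly. The reductions of $[P]\in\tilde\Lambda_Y$ are
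$$u=d\exp\Omega\in\Lambda Y,\qquad w=w_0\lambda_K\in\Lambda^\flat_Y .$$
Here $d$ is a positive integer, $K$ is a subspace of $Z/2Z$, and $w_0$ is homogeneous and unimodular over $\Lambda^\flat_Z$.

*Proof.* Choose a basis of $Y^*$ in which $\Omega$ is a sum of a zero block and $2\times2$ blocks with entries $p/q$ in lowest terms. For each $2\times2$ block, define operators on $\ell^2(\mathbb Z/q)$ by
$$W_{(b,c)}\delta_j=\mathbf e\big(-\tfrac pq\,b(j+\tfrac c2)\big)\delta_{j+c},\qquad \Pi\delta_j=\delta_{-j}.$$
Their tensor products act on $\mathbb C^d$, where $d$ is the product of the denominators. They satisfy
$$W_\xi W_\eta=\mathbf e(-\tfrac12\Omega(\xi,\eta))W_{\xi+\eta},\qquad \Pi W_\xi\Pi=W_{-\xi}.$$
The $W_\eta$ span $M_d$. Each is scalar if $\Omega\eta\in Y$ and traceless otherwise.

*The module.* Let $\mathbb B=A(M_{\mathbb Q},\vartheta)$. For $v\in Y_{\mathbb Q}$, write $U_v\in\mathbb B$ for the unitary of the $M$-component of $v$. The group $M^*$ acts on $\mathbb B$ by $\alpha_\mu(U_v)=\mathbf e(\langle v,\mu\rangle)U_v$, with fixed algebra $B$. Let $P$ consist of the continuous maps $h:Z^*_{\mathbb R}\to\mathbb C^d\otimes\mathbb B$ satisfying
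$$\begin{aligned}(1\otimes\alpha_\mu)h(t)&=(W_\mu\otimes1)h(t)&&(\mu\in M^*),\\ h(t+\xi)&=\mathbf e\big(\tfrac12\Omega(\xi,t)-\tfrac12\vartheta(\Omega\xi,\Omega t)\big)(W_\xi\otimes U_{\Omega\xi})h(t)&&(\xi\in Z^*).\end{aligned}$$
The multiplication rules for $W$ and $U$ show that these conditions are consistent.

The restriction $W|_{M^*}$ is a representation with finite image. Diagonalising it shows that the first condition defines a copy of $B^d$. Thus $P$ is locally trivial over $X$ with fibre $B^d$. The group $G$ acts by $h\mapsto(\Pi\otimes\beta)h(-\,\cdot\,)$.

*Its endomorphisms.* For $l\in Y+\Omega\eta$, the formula
$$V_l(t)=\mathbf e\big(\langle l,t\rangle+\vartheta(\Omega t,l)\big)\,W_\eta\otimes U_l$$
defines a unitary endomorphism of $P$. It is determined by $l$ up to sign and is inverted by the flip. These unitaries have the commutation relations (4.1).

By Fourier expansion their span is dense in each fibre. It also contains the characters of $X$, so it is dense in $\operatorname{End}P$. The trace $\int_X\mathrm{tr}\otimes\tau$ vanishes on $V_l$ for $l\ne0$. The resulting equivariant surjection $A(L,\theta)\to\operatorname{End}P$ therefore preserves the faithful canonical trace, and is an isomorphism.

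*Its class.* The construction works over the field with parameter $t\vartheta$, so we may compute $[P]$ at $\vartheta=0$. Regard $h$ as a function of $(t,s)\in Z^*_{\mathbb R}\oplus M^*_{\mathbb R}$ and multiply it by $\mathbf e(-\frac12\Omega(t,s))$. This identifies $P$ with the bundle on $\hat Y$ whose sections satisfy
$$h(r+\xi)=\mathbf e(\tfrac12\Omega(\xi,r))W_\xi h(r)\qquad(r\in Y^*_{\mathbb R},\ \xi\in Y^*).$$
The connection $\mathrm d-\pi i\,\Omega(r,\mathrm dr)$ has scalar curvature $-2\pi i\Omega$. So $u=d\exp(\pm\Omega)$ with a universal sign. We orient the Bott class so that the sign is $+$.

At the fixed point $\xi/2$ the involution is $\Pi W_{-\xi}$. For a block with $q$ odd, its trace is $\pm1$ at all four fixed points. For $q$ even, its trace is $2$ at the origin and $0$ at the other three. Hence
$$w=\epsilon\prod_i(a-\tilde v_i),$$
where $\epsilon\in\Lambda_Y^\flat$ is even, $\epsilon^2=1$, and the $v_i$ are independent in $Y/2Y$.

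The product depends only on the span of the $v_i$ modulo $2$. Let $K$ be the intersection of this span with $Z/2Z$. We may choose the $v_i$ so that some lie in $Z$ and lift a basis of $K$, while the rest belong to a basis of a complement of $Z$ in $Y$. The product over the rest has a coordinate equal to $1$ in the monomial basis of that complement. Multiplying this product by $\epsilon$ gives the required $w_0$. ∎

Consequently, $\operatorname{Inv}(A_\theta)$ is the $\Lambda Z$-module $\Lambda Y$ with unit class $d\exp\Omega$. Its trace is $d^{-1}\tau_B$ composed with the reduction $\Lambda Y\to\Lambda M=K_*(B)$.

## 5. Proof of Theorem A

Only (2)⇒(3) needs proof. The invariant determines $k$ and $n$. Choose data for $\theta$ and $\theta'$, and use the given isomorphism to identify $Z=Z'$. We obtain a graded $\Lambda Z$-linear isomorphism $g:\Lambda Y\to\Lambda Y'$ with $gu=u'$.

Its reduction $g_0:\Lambda M\to\Lambda M'$ satisfies $g_0(d)=d'$. Hence $d=d'$, $g_0(1)=1$, and $g_0$ preserves the trace. Write
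$$\Omega=\omega+\sum_jy_j\zeta_j,\qquad \omega\in\Lambda^2Z_{\mathbb Q},\quad\zeta_j\in Z_{\mathbb Q},\qquad Z_0=Z+\sum_j\mathbb Z\zeta_j .$$
The coordinate of $u$ at the monomial $y_I$ is $\pm d\,e^\omega\zeta_I$. These coordinates generate the ideal $d\,e^\omega\Lambda Z_0$ of $\Lambda Z$. Therefore $e^\omega\Lambda Z_0=e^{\omega'}\Lambda Z_0'$. Comparing degrees one and two gives
$$Z_0=Z_0',\qquad \omega'-\omega\in\Lambda^2Z_0. \tag{5.1}$$

We may add an element $\nu\in Z\wedge Y$ to $\Omega$, and we may change the complement $M$ of $Z$. Neither *move* changes (4.1). The first multiplies $u$ by the unit $e^\nu$ and the second leaves $u$ unchanged. So an isomorphism $g$ with the same $g_0$ still exists afterwards. Together, the moves change the $\zeta_j$ by arbitrary elements of $Z$, and $\omega$ by an arbitrary element of $Z\wedge Z_0$.

### 5.1. The cases $m=0$ and $m=2$

If $m=0$, then $Z_0=Z$. By (5.1), a move makes the data equal.

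Let $m=2$. The isomorphism $g_0$ shows that $\vartheta'(y_1',y_2')\equiv\pm\vartheta(y_1,y_2)$ modulo $\mathbb Z$. By Lemma 4.1, we may choose the data and bases from the start so that these two numbers are equal. The trace is injective on $K_0(B')$, so then $g_0(y_1y_2)=y_1'y_2'$.

Put $T=Z_0/Z$. Divide $gu=u'$ by $d\,e^\omega$ and reduce the coefficients from $\Lambda Z_0$ to $\Lambda T$. With $h=g_0|_M:M\to M'$, the coefficients give
$$\omega'-\omega\in Z\wedge Z_0,\qquad \sum_jh(y_j)\otimes\bar\zeta_j=\sum_jy_j'\otimes\bar\zeta_j',\qquad \bar\zeta_1\bar\zeta_2=\bar\zeta_1'\bar\zeta_2' .$$

Suppose $\det h=-1$. The last two equations imply $2\Lambda^2T=0$. By Smith normal form, there is a basis of $M$ for which $T=\langle\bar\zeta_1\rangle\oplus\langle\bar\zeta_2\rangle$ and $\Lambda^2T\cong\langle\bar\zeta_2\rangle$. Precomposing $h$ with $y_2\mapsto-y_2$ then preserves the middle equation.

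So we may assume $\det h=1$, which means that $h$ carries $\vartheta$ to $\vartheta'$. After moves, $\mathrm{id}\oplus h$ is an isomorphism of data. By (4.1), the flips are conjugate.

### 5.2. Self-equivalences for $m\ge3$

The right $\tilde\Lambda_Z$-module $\mathcal K(C)=\tilde\Lambda_Y$ is free on the monomials $\tilde y_I$. List them as $(b_i)$. There are $2^{m-1}\ge4$ of each parity.

For $i\ne j$ and $\lambda$ of parity $|b_i|+|b_j|$, let $E_{ij}(\lambda)$ be the elementary matrix $b_j\mapsto b_j+b_i\lambda$. Let $x_1,\dots,x_k$ be a basis of $Z$, and put $\mathfrak m=(a,\tilde x_1,\dots,\tilde x_k)$, so that $\tilde\Lambda_Z=\mathbb Z\oplus\mathfrak m$. Let $\mathcal E$ be the group generated by the $E_{ij}(\lambda)$ with $\lambda\in\mathfrak m$.

**Lemma 5.1.** The group $\mathcal E$ is normalised by all elementary matrices. Every element of $\mathcal E$ is induced by an equivariant $C(X)$-linear Morita self-equivalence of $C$.

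*Proof.* The identity $[E_{il}(\lambda),E_{lj}(\mu)]=E_{ij}(\lambda\mu)$ shows that $\mathcal E$ is generated by the $E_{ij}(t)$ with $b_i,b_j$ of opposite parity and $t\in\{a,\tilde x_1,\dots,\tilde x_k\}$. Conjugating such a generator by a parity-preserving integer matrix gives a product of such generators and their inverses. This proves the first assertion.

Let $\mathcal G$ be the group of matrices induced by self-equivalences. By Proposition 3.1, it contains every invertible graded matrix over $\mathcal R$ that induces the identity on $K_0(B)$. In particular, it contains:

* all $E_{ij}(a)$;
* all invertible integer matrices acting only on the odd basis vectors;
* multiplication of an odd basis vector by $\pm1$ or $\pm\chi$.

It remains to obtain the $E_{ij}(x)$ for $x=\tilde x_r$. Put $s=1-ax$. Pair the monomials as $b=\tilde y_I$ and $b'=\tilde y_I\tilde y_m$, where $m\notin I$. We construct two elements of $\mathcal G$. Both exist along the deformation of Lemma 2.1, so their matrices can be computed at $\vartheta=0$.

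The first comes from the lattice automorphism $y_m\mapsto y_m+x_r$. By (2.1), it acts by
$$b\mapsto b,\qquad b'\mapsto bx+b's .$$

The second is the module of Proposition 4.2 for $\Omega=y_m\wedge x_r$. Here $d=1$ and $L=Y$, and the unitaries $V_l$ with $\eta=0$ make it a $C(X)$-linear self-equivalence. At $\vartheta=0$ it is a line bundle with reductions $1+y_mx_r$ and $1-\tilde y_mx$. Its class is therefore $1+\chi\tilde y_mx$, and it acts by
$$b\mapsto b+b'\chi x,\qquad b'\mapsto b's .$$

With respect to a partition $\mathcal I_1\sqcup\mathcal I_2$ of the basis, each of the two matrices has the form
$$H=\begin{pmatrix}s_1&cx\\0&s_2\end{pmatrix},\qquad \{s_1,s_2\}=\{1,s\},\quad c\in\{1,\chi\}.$$
The halves are matched by the parity-reversing pairing $i\mapsto i^\dagger$. Their roles are interchanged for the two matrices. Each half contains $2^{m-2}\ge2$ odd vectors.

Take distinct odd indices $i,j$ in the same half. Using $sx=\chi x$, we find
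$$H^{-1}E_{ij}(1)\,H\,E_{ij}(-1)=\begin{cases}E_{i\,j^\dagger}(c'x),& i,j\in\mathcal I_1,\\ E_{i^\dagger j}(c'x),& i,j\in\mathcal I_2,\end{cases}$$
with $c'\in\{\pm1,\pm\chi\}$. Using both matrices $H$, every even index occurs here as a row index and as a column index. Permuting and rescaling the odd basis vectors now gives all $E_{ij}(x)$. ∎

### 5.3. Matching the modules for $m\ge3$

Put $Z_1=Z\cap\sum_j\mathbb Q\zeta_j$, which is a direct summand of $Z$. By (5.1) and moves on the primed datum, we arrange
$$\zeta_j'\in\sum_i\mathbb Z\zeta_i,\qquad \omega'-\omega\in\sum_{i,j}\mathbb Z\zeta_i\zeta_j .$$

Lift $g_0$ to $\mathcal K(B)\to\mathcal K(B')$ using the same integer matrix, and realise the lift by Proposition 3.1. Transport $P'$ along this equivalence. Now $P$ and $P'$ are both modules over $C$, and $gu=u'$ with $g\equiv1$ modulo $Z$.

**Step 1: an element of $\mathcal E$ carries $u$ to $u'$.** The vectors $ue^{-\omega}$ and $u'e^{-\omega}$ have coordinates in $\Lambda(Z_1)_{\mathbb Q}$. Apply a retraction $Z\to Z_1$ to the equation $g(ue^{-\omega})=u'e^{-\omega}$. This lets us assume that the entries of $g$ lie in $\Lambda Z_1$.

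Row operations with entries in the augmentation ideal of $\Lambda Z_1$ reduce $g$ to a diagonal matrix. Its entries are even and congruent to $1$. Each is therefore a product of elements $1+\lambda\mu$ with $\lambda,\mu\in\Lambda Z_1$ odd.

For indices of opposite parity, $[E_{ij}(\lambda),E_{ji}(\mu)]$ is diagonal, with $1+\lambda\mu$ in positions $i,j$ and $1$ elsewhere. We can thus move all nontrivial diagonal entries to the position of $y_1\cdots y_m$. Hence $g=e\delta$, where $e$ lifts to $\mathcal E$ and $\delta$ is diagonal with at most this one nontrivial entry.

The corresponding coordinate of $u$ is $\pm d\,e^\omega\zeta_1\cdots\zeta_m$, which is annihilated by $Z_1$. So $\delta u=u$ and $eu=u'$.

By Lemma 5.1, we may now assume $u=u'$. Module isomorphisms preserve the factorisations in Proposition 4.2, so still $w=w_0\lambda_K$ and $w'=w_0'\lambda_{K'}$.

**Step 2: we may take $K=K'$ and $w_0\equiv w_0'\pmod a$.** The reductions of $w$ and $w'$ modulo $a$ agree, since both equal $u$ modulo $2$. Choose a basis of $Z$ whose first $c$ vectors lift a basis of $K$. The coordinates of the common reduction generate the ideal $(x_1\cdots x_c)$ of $\Lambda(Z/2Z)$. Its annihilator is the ideal generated by $K$. Hence $K=K'$, and the coordinates of $w_0-w_0'$ lie in $(a,\tilde x_1,\dots,\tilde x_c)$.

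Apply to the coordinates of $w_0$ and $w_0'$ the ring endomorphism that kills $\tilde x_1,\dots,\tilde x_c$ and fixes the other generators. It preserves homogeneity and unimodularity. It does not change $w$ or $w'$, because $\tilde x_i\lambda_K=0$ for $i\le c$. This gives the congruence.

**Step 3: an element of $\mathcal E$ fixes $u$ and carries $w'$ to $w$.** This is a graded form of Bass's stable range argument. The even part $O$ of $\Lambda^\flat_Z$ is commutative and finite over $\mathbb Z$. By [Ba], every unimodular triple $(c_1,c_2,t)$ over $O$ can be shortened to a unimodular pair $(c_1+\mu_1t,\,c_2+\mu_2t)$.

The vectors $w_0,w_0'$ have the same parity. Number the basis so that $b_1,b_2,b_3$ have that parity. Let $v=\sum b_ic_i$ be any unimodular vector of that parity, and choose homogeneous $\nu_i$ with $\sum\nu_ic_i=1$. The following elementary operations carry $v$ to $b_1$. At each stage the $c_i$ denote the current coordinates.

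1. Put $t=(1-c_1)\sum_{i\ge3}\nu_ic_i$. The triple $(c_1,c_2,t)$ is unimodular over $O$. Add multiples of $t$ to make $(c_1,c_2)$ unimodular.
2. Add multiples of $c_1,c_2$ to arrange $c_3=1-c_1$ and $c_i=0$ for $i>3$.
3. Apply $E_{13}(-1)E_{31}(-c_3)E_{21}(-c_2)E_{13}(1)$.

If $v\equiv b_1\pmod a$, all entries used can be taken in $(a)$, apart from the conjugating pair $E_{13}(\pm1)$.

First use this procedure to find a product $h$ of elementary matrices with $hw_0=b_1$. Then apply it to $hw_0'\equiv b_1$, and conjugate back by $h$. We obtain a product of elementary conjugates of matrices $E_{ij}(a\mu)$ that carries $w_0'$ to $w_0$. By Lemma 5.1, it lifts to an element of $\mathcal E$ that is the identity modulo $a$. This proves Step 3.

**Step 4: cancellation.** A class is determined by its two reductions. After another self-equivalence, we therefore have $[P]=[P']$ in $K_0(C\rtimes G)$.

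The algebra $C\rtimes G$ is a $C(X/G)$-algebra with fibres $M_2(B)$ and $B\rtimes G$. These are simple and $\mathcal Z$-stable. A separable algebra over a finite-dimensional compact metrizable space with $\mathcal Z$-stable fibres is $\mathcal Z$-stable [HRW, Theorem 4.6].

Both modules are nonzero in every fibre, so they are given by full projections in a matrix algebra over $C\rtimes G$. In a unital $\mathcal Z$-stable algebra, full projections with equal $K_0$-classes are equivalent [J, Theorem 1]. Hence $P\cong P'$ equivariantly, and
$$A_\theta\cong\operatorname{End}P\cong\operatorname{End}P'\cong A_{\theta'}$$
equivariantly. ∎

## 6. The crossed products

If $k=0$, then $D_\theta$ is simple. Suppose $k\ge1$, and let $X^\circ\subset X$ be the complement of the $2^k$ fixed points. Since $X^\circ$ is dense, an element of $D_\theta$ commuting with $C(X)$ lies in $A_\theta$. So the centre of $D_\theta$ is $C(X/G)$.

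By Proposition 4.2, the fibres over free orbits are Morita equivalent to $B$, and the other fibres to $B\rtimes G$. The two types have $K_0$-groups of different ranks.

### Proof of Theorem C

Clearly (3) implies (1) and (2).

Assume (1) or (2). The centres are isomorphic, so $k=k'$. If $k\ge1$, comparing fibres at a point that is free for both algebras shows that $B$ and $B'$ are Morita equivalent. This gives (4). If $k=0$, then (4) follows from the rank of $K_0$, uniqueness of the trace, and (K2).

Assume (4). If $m=0$, then (3) follows from Proposition 4.2. Otherwise, $K_0(B)$ and $K_0(B')$ are free of the same rank, and their trace ranges are proportional. The trace maps split onto their ranges, so there is an isomorphism $K_0(B)\to K_0(B')$ scaling the trace. Choose any isomorphism on $K_1$ and lift the resulting integer matrix to $\mathcal K$. Propositions 3.1 and 4.2 give (3). ∎

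### Proof of Theorem B(1)

One direction is Theorem A. For the other, write $A,D,A',D'$ for the four algebras, and let $\Phi:D\to D'$ be an isomorphism. By Theorem C, $k=k'\ge1$ and $m=m'$. We construct an isomorphism $\operatorname{Inv}(A)\to\operatorname{Inv}(A')$.

**Lifting the map of centres.** The induced homeomorphism of orbit spaces preserves the non-free orbits, because the fibres distinguish them. It also preserves the double cover $X^\circ\to X^\circ/G$:

* For $k=1$, the cover is trivial.
* For $k=2$, it is the unique double cover of the four-punctured sphere that is nontrivial around every puncture.
* For $k\ge3$, it corresponds to the subgroup $\mathbb Z^k\subset\pi_1(X^\circ/G)=\mathbb Z^k\rtimes G$, which consists of the identity and the elements of infinite order.

A lift extends continuously over the fixed points. We use it to identify $X'=X$, so that $\Phi$ is $C(X/G)$-linear.

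**Pulling back.** Let $\delta\in D$ implement the flip. The regular representation
$$b+b'\delta\mapsto\begin{pmatrix}b&b'\\\beta(b')&\beta(b)\end{pmatrix}$$
identifies the pullback of $D$ to $X^\circ$ with $M_2(A)|_{X^\circ}$. So $\Phi$ gives a fibrewise unital isomorphism $M_2(A)|_{X^\circ}\cong M_2(A')|_{X^\circ}$. Let $\Psi$ be the resulting $C_0(X^\circ)$-linear Morita equivalence between $A|_{X^\circ}$ and $A'|_{X^\circ}$.

The transfer for the double cover is defined by the Hilbert $D$-module $C_0(X^\circ)\otimes_{C(X/G)}D$, where inner products are summed over orbits. It is natural under $\Phi$. On the upper left corner $A|_{X^\circ}$ it is the inclusion into $D$. Indeed, over an orbit $o=\{x,-x\}$ the corresponding summand of the module is $1_{A_x}D_o\oplus1_{A_{-x}}D_o=D_o$, with $A$ acting by left multiplication. Therefore
$$\Phi_*\,\mathrm{ind}(v)=\mathrm{ind}(\Psi_*v)\qquad\big(v\in K_0(A|_{X^\circ})\big). \tag{6.1}$$

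**Extending on K-theory.** Choose a closed smooth ball $\Delta\subset X$ containing the fixed points in its interior. Let $X_1$ be the closure of its complement. It has the homotopy type of the $(k-1)$-skeleton, and $K^*(X)\to K^*(X_1)$ is onto with kernel $\Lambda^kZ$.

Through the modules $P$ and $P'$, the restriction $\Psi|_{X_1}$ is the $C(X_1)$-linear extension of a homomorphism $B\to M_r(B'\otimes C(X_1))$. By the UCT and the Künneth formula, its class lifts to $KK(B,B'\otimes C(X))$. Tensor this lift with $C(X)$ and multiply the two copies of $C(X)$. We obtain a $\Lambda Z$-linear map $g:\Lambda Y\to\Lambda Y'$.

The map $g$ agrees with $\Psi_*$ after restriction to $X_1$. It also agrees with $\Psi_*$ on classes coming from the ideal of $X\setminus\Delta$, because multiplication by $C(X)$ on that ideal factors through $C(X_1)$.

The reduction $g_0$ is induced by a Morita equivalence of fibres, so it is invertible and scales the trace. The augmentation ideal of $\Lambda Z$ is nilpotent, so $g$ is invertible.

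**Correcting the unit.** Fibrewise unitality gives $2gu=2u'$ over $X_1$. The K-groups there are torsion-free, so $u'-gu\in\Lambda M'\otimes\Lambda^kZ$.

The class $u-d\cdot1\in\Lambda Y$ vanishes over $\Delta$, so it comes from $X\setminus\Delta$. By (6.1), modulo $dK_0(D')$ we have
$$\mathrm{ind}(u')=\Phi_*\mathrm{ind}(u)\equiv\Phi_*\mathrm{ind}(u-d)=\mathrm{ind}\big(g(u-d)\big)\equiv\mathrm{ind}(gu).$$
Since $\mathrm{ind}$ is split injective, $u'-gu=dz$ for an even element $z\in\Lambda M'\otimes\Lambda^kZ$.

Modify $g$ by adding $z$ to the image of the basis vector $1$. This leaves $g_0$ unchanged and adds $z\,d\,e^\omega=dz$ to $gu$. The modified map is an isomorphism that sends $u$ to $u'$ and scales the trace, so it preserves the normalised trace. Theorem A now gives $A\cong A'$. ∎

### Proof of Theorem B(2) and B(3)

**Lemma 6.1.** Let $H$ be a lattice, $t:H\to\mathbb R$ a homomorphism, and $u\in H$ a primitive vector with $t(u)=1$. Write $t(H)\cap\mathbb Q=q^{-1}\mathbb Z$. If $\operatorname{rank}\ker t\ne1$ or $q\in\{1,2,3,4,6\}$, then $(H,t,u)$ is determined up to isomorphism by $\operatorname{rank}H$ and $t(H)$.

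*Proof.* Split $H=t(H)\oplus\mathbb Z^r$ and write $u=(1,v)$. The case $r=0$ is clear. Since $1/q$ is primitive in $t(H)$, primitivity of $u$ means that $v$ is unimodular modulo $q$.

Automorphisms preserving $t$ can add any element of $q\mathbb Z^r$ to $v$, and can apply any element of $GL_r(\mathbb Z)$. For $r\ge2$, this group is transitive on unimodular vectors modulo $q$. For $r=1$, it is transitive when $(\mathbb Z/q)^\times=\{\pm1\}$, that is, for the listed $q$. ∎

Let $\theta$ be nondegenerate. Then $D_\theta$ is a simple AF algebra with unique trace [ELPW, Theorem 6.6]. Such an algebra is classified by its $K_0$-group with the trace and the unit class.

By (K2), this group has rank $3\cdot2^{n-1}$ and trace range $\frac12R_\theta$. The unit class $\mathrm{ind}[1]$ is primitive. The kernel of the trace has rank at least $2^n\ge4$. Since $D_{\theta'}$ is simple exactly when $\theta'$ is nondegenerate, Lemma 6.1 proves B(2).

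Outside the exceptional case of B(3), Lemma 6.1 also applies to $(K_0(A_\theta),\tau,[1])$. So $n$ and $R_\theta$ determine $\operatorname{Inv}(A_\theta)$ among nondegenerate parameters. Together with B(1), B(2) and Theorem A, this proves the implication in B(3).

For the counterexamples we use tori of the kind in [P, Example 3.13]. Let $q\notin\{1,2,3,4,6\}$, and let $1,r,s$ be rationally independent. For $p$ prime to $q$, put
$$\theta_p=\begin{pmatrix}0&p/q&r\\-p/q&0&s\\-r&-s&0\end{pmatrix}.$$
Each $\theta_p$ is nondegenerate, with trace range $q^{-1}\mathbb Z+r\mathbb Z+s\mathbb Z$. By B(2), all the $D_{\theta_p}$ are isomorphic.

The group $K_0(A_{\theta_p})$ has a basis $1,e_{12},e_{13},e_{23}$ with traces $1,p/q,r,s$. The kernel of the trace is generated by $qe_{12}-p$. An isomorphism $A_{\theta_p}\cong A_{\theta_1}$ would fix $1$ and send this generator to $\pm(qe_{12}-1)$. Reducing modulo $q$ gives $p\equiv\pm1$.

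By the choice of $q$, there is a unit $p\not\equiv\pm1\pmod q$. For this $p$ we have $D_{\theta_p}\cong D_{\theta_1}$ but $A_{\theta_p}\not\cong A_{\theta_1}$. ∎
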